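\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title{Contact $G$-manifolds of cohomogeneity two and Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

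\begin{abstract}
We classify, up to equivariant contactomorphism, the closed cooriented contact manifolds on which a compact connected Lie group acts with an orbit space of dimension at most two. Neither the group nor the dimension is restricted.

Along the way we classify the non-abelian multiplicity free contact manifolds of every cohomogeneity. They are determined by their moment cone and a lattice, unless the largest linear subspace of the cone is a plane. In that case Dehn twists can contribute further integer invariants.
\end{abstract}

\maketitle

Niederkr\"uger \cite{Nie} classified the closed contact $5$-manifolds with an action of $\SO(3)$. Their orbit spaces are surfaces, and we show that this property alone suffices for a classification. The result covers all compact connected groups in all dimensions. In particular it covers every non-abelian action of such a group on a contact $5$-manifold.

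The manifolds fall into two families. Those of the first family (Theorem~\ref{thmA}) are assembled from a Seifert $3$-manifold, a homogeneous contact manifold, and singular orbits that are points or compact symmetric spaces of rank one. Those of the second family (Theorem~\ref{thmB}) are non-abelian analogues of contact toric manifolds, and for these we need no bound on the dimension of the orbit space. In both families there is a gluing invariant that can be changed by Dehn twists along the singular orbits.

\setcounter{section}{-1}
\section{Notation}

Throughout, $G$ is a compact connected Lie group with maximal torus $T$ and closed Weyl chamber $\ft^*_+\subset\ft^*\subset\g^*$. We fix an invariant scalar product on $\g^*$ and write $\fz^*$ for the space of $G$-fixed vectors. The circle is $S^1=\R/\Z$, so the characters of $T$ form the weight lattice in $\ft^*$.

A \textbf{contact $G$-manifold} $(M,\alpha)$ is a closed connected $G$-manifold with an invariant contact form. Its \textbf{cohomogeneity} is $\dim M/G$, and its moment map is given by $\langle\mu,X\rangle=\alpha(X_M)$. A \textbf{$G$-contactomorphism} is an equivariant diffeomorphism that pulls one contact form back to a positive multiple of the other. It is \textbf{strict} if the factor is $1$. We call $M$ \textbf{non-abelian} if $[G,G]$ acts non-trivially. Since $X_M$ vanishes identically when $\alpha(X_M)$ does, this is equivalent to $\mu(M)\not\subset\fz^*$. Actions are not assumed to be effective.

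For a Hamiltonian $G$-manifold $(N,\omega,\mu)$ our sign convention is $\iota_{X_N}\omega=-d\langle\mu,X\rangle$. We write $\psi(p)$ for the point in which $G\cdot\mu(p)$ meets $\ft^*_+$. An isomorphism of Hamiltonian manifolds is an equivariant symplectomorphism that preserves the moment map. The symplectization $SM=(\R_{>0}\times M,d(s\alpha))$ is Hamiltonian with moment map $s\mu$.

\section{Preliminaries}

\begin{theorem}[principal cross-section, {\cite[\S3]{LMTW}}]\label{cross}
Let $N$ be a connected Hamiltonian $G$-manifold. There is an open face $\tau$ of $\ft^*_+$, with stabilizer $L$, such that $Y=\mu^{-1}(\tau)$ is a connected symplectic submanifold and $G\cdot Y\cong G\times_LY$ is open and dense in $N$. If $K$ is the kernel of the $L$-action on $Y$, then $A=L/K$ is a torus.
\end{theorem}

The character group $\Lambda$ of $A$ is a subgroup of the weight lattice, and $\psi(N)$ spans an affine space parallel to $\fa=\R\Lambda$. The \textbf{rank} of $N$ is $k=\dim A$, and the \textbf{complexity} is $c=\frac12\dim Y-k$. If $c=0$, then $N$ is \textbf{multiplicity free}. We apply these words to a contact manifold when they apply to its symplectization. In that case $\psi(SM)$ is invariant under scaling, so it spans $\fa$, and
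\begin{equation}\label{dim}
\dim M/G=k+2c-1,\qquad \dim M=\dim G/L+2k+2c-1 .
\end{equation}

\begin{lemma}\label{two}
A non-abelian contact $G$-manifold has cohomogeneity at most two if and only if either $k=c=1$, or $c=0$ and $k\le3$. This is always the case when $\dim M=5$.
\end{lemma}
\begin{proof}
Since $\mu(M)\not\subset\fz^*$, we have $k\ge1$ and $\dim G/L\ge2$. Now use \eqref{dim}. In dimension five it gives $k+c\le2$.
\end{proof}

\subsection*{Seifert manifolds}
Let $R$ be an oriented $3$-manifold with an effective, locally free circle action. An exceptional orbit has \textbf{type} $b/a\in\Q/\Z$, with $\gcd(a,b)=1$ and $a\geq 2$, if it has an oriented neighborhood
\[
(D^2\times S^1)\big/\,(z,\theta)\sim(e^{2\pi i/a}z,\theta+b/a).
\]
A connection form is an invariant $1$-form $\kappa$ with value $1$ on the generator of the action. If $R$ is closed, its Euler number is $e(R)=-\int_{R/S^1}d\kappa$.

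We use Seifert's classification (see \cite{Orl}). Closed connected $R$ are classified, up to orientation-preserving equivariant diffeomorphism, by the genus of $R/S^1$, the types $\rho_i$ of the exceptional orbits, and $e(R)$. The only relation is $e(R)\equiv\sum\rho_i \bmod\Z$. The diffeomorphism can be chosen to realize any type-preserving bijection between finite sets of orbits.

\subsection*{Multiplicity free Hamiltonian manifolds}
A connected multiplicity free manifold $N$ is \textbf{convex} if $\psi(N)$ is convex and $\psi:N\to\psi(N)$ is proper. Let $\cP\subset\ft^*_+$ be convex and locally polyhedral, and let $\Lambda$ be a subgroup of the weight lattice. The pair $(\cP,\Lambda)$ is \textbf{spherical at} $x\in\cP$ if the complexification of $G_x$ has a smooth affine spherical variety whose weight monoid generates $\Lambda$ as a group and the tangent cone of $\cP$ at $x$ as a convex cone. These varieties are classified in \cite{KVS}.

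The next theorem is due to Knop \cite{Kno11}, and its uniqueness part rests on Losev's theorem \cite{Los}. The sheaf in (c) is also described in \cite{Kno22}.

\begin{theorem}[Knop]\label{knop}\
\begin{itemize}
\item[(a)] Every orbit of a multiplicity free manifold has a convex invariant open neighborhood. If $N$ is convex, then $\psi(N)$ is locally polyhedral and $N/G\to\psi(N)$ is a homeomorphism.
\item[(b)] The assignment $N\mapsto(\psi(N),\Lambda)$ is a bijection from the isomorphism classes of convex multiplicity free manifolds to the pairs that are spherical at every point.
\item[(c)] Let $N$ be convex and let $C=\psi(N)$ be a closed cone. There is a root system $\Delta\subset\Lambda$, with coroots in the dual lattice $\Lambda^*\subset\fa^*$ and Weyl group $\Gamma$, such that $C$ lies in a closed chamber of $\Delta$ and the following holds. For $U\subset C$ open, the automorphisms of $\psi^{-1}(U)$ correspond bijectively to the smooth maps $\varphi:U\to A=\fa^*/\Lambda^*$ whose local lifts to $\fa^*$ are closed $1$-forms and which satisfy, at every $x\in U$:
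\begin{itemize}
\item[(i)] $\varphi(x)$ is fixed by $\Gamma_x$, and the Taylor series of $\varphi$ at $x$ is $\Gamma_x$-equivariant;
\item[(ii)] $\sigma(\varphi(x))=0\in S^1$ for each root $\sigma$ whose wall $H_\sigma$ contains $x$.
\end{itemize}
The automorphism acts on the principal cross-section by $y\mapsto\varphi(\mu(y))\cdot y$.
\end{itemize}
\end{theorem}

A smooth map on $U$ is by definition locally the restriction of a smooth map on $\fa$. For a general convex manifold Knop's walls are affine hyperplanes. In (c) they are linear, because by (b) the manifold $N$ is isomorphic to all of its rescalings.

\subsection*{Homogeneous contact manifolds and their fillings}
Let $\chi\notin\fz^*$ be a dominant weight. It is a character of $L=G_\chi$. If $K$ is its kernel, then $P_\chi=G/K$ is a principal bundle over $G/L$ with group $L/K=S^1$. The invariant $1$-form $\beta$ with moment map $gK\mapsto g\chi$ is a connection form, and its curvature is the symplectic form of the coadjoint orbit. So $\beta$ is a contact form whose Reeb flow is the circle action.

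\begin{defi}
Let $(W,\lambda)$ be either a unitary $G$-module with its radial Liouville form, or the cotangent bundle of a $G$-orbit $F$ with its canonical form. Let $W_0$ be the origin, respectively the zero section. We call $W$ a \textbf{filling of $\chi$} if $(W\setminus W_0,\lambda)$ is $G$-isomorphic to $(\R_{>0}\times P_\chi,r\beta)$.
\end{defi}

In a filling, $G$ is transitive on the unit sphere or on the unit cotangent bundle. In the second case $F$ is therefore a compact symmetric space of rank one (\cite{Wan}, \cite[\S8.12]{Wol}). Together with the list of transitive actions on spheres (\cite[7.13]{Bes}), this gives all fillings. In the table $m\ge2$.
\[
\begin{array}{l|l}
W & \text{image of $G$}\\ \hline
\C^m & \SU(m),\ \mathrm U(m);\ \Sp(m/2),\ \Sp(m/2)\cdot\mathrm U(1)\text{ for even }m\\
T^*S^m & \SO(m+1);\ G_2\text{ for }m=6;\ \mathrm{Spin}(7)\text{ for }m=7\\
T^*\R P^m & \text{the images of the groups in the previous line}\\
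T^*\C P^m,\ T^*\mathbb HP^m,\ T^*\mathbb OP^2 & \mathrm{PU}(m+1),\ \mathrm{PSp}(m+1),\ F_4\text{ respectively}
\end{array}
\]

A weight has at most one filling up to isomorphism. Indeed, a filling is a convex multiplicity free manifold with data $(\R_{\ge0}\chi,\Z\chi)$. By Theorem~\ref{knop}(b) these data determine the orbit $W_0=\mu^{-1}(0)$ and, if $W_0$ is a point, the symplectic module at that point. For every $\chi$ that has a filling we fix one, together with its identification $W\setminus W_0=\R_{>0}\times P_\chi$.

\section{Contact $G$-manifolds of cohomogeneity two}

Contact toric manifolds were classified by Lerman \cite{Ler}, and circle actions on contact $3$-manifolds by Lutz \cite{Lut} and by Kamishima and Tsuboi \cite{KT}. By \eqref{dim}, this accounts for all non-trivial torus actions of cohomogeneity at most two. The non-abelian classification closest to ours is that of \cite{Nie}, which is the case $G=\SO(3)$ of the following theorem.

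\begin{theorem}\label{thmA}
Two non-abelian contact $G$-manifolds of rank one and complexity one are $G$-contactomorphic if and only if the invariants below agree. Every choice of invariants is realized.
\begin{itemize}
\item A dominant weight $\chi\notin\fz^*$. The principal orbit is $P_\chi$.
\item The genus $g\ge0$ of the orbit space, and the unordered list $\rho_1,\dots,\rho_l\in(\Q/\Z)\setminus\{0\}$ of the types of the exceptional orbits in the cross-section.
\item The numbers $s_0,s_1\ge0$ of untwisted and twisted components of the set of singular orbits. Both vanish unless $\chi$ has a filling, and $s_1$ vanishes unless this filling is $T^*S^m$.
\item The Dehn--Euler number $e\in\Q$. It satisfies $e\equiv\sum\rho_i+s_1/2\bmod\Z$, and $e<0$ if $s_0=s_1=0$. This invariant is omitted if $s_0>0$ and the filling is $\C^m$, that is, if $G$ has fixed points.
\end{itemize}
\end{theorem}

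For the second theorem, call a pair $(C,\Lambda)$ \textbf{admissible} if $C\subset\ft^*_+$ is a closed convex polyhedral cone, $C\not\subset\fz^*$, and $(C,\Lambda)$ is spherical at every $x\ne0$. The \textbf{edge} $E=C\cap(-C)$ lies in $\fz^*$. At a point $x\in E\setminus\{0\}$ the stabilizer is $G$ and the tangent cone is $C$. Hence, if $E\neq0$, the pair is also spherical at $0$, and Theorem~\ref{knop} attaches to it a root system $\Delta$. Let $S$ be the set of simple roots for the chamber containing $C$. Every wall contains $E$. Put
\[
S_0=\{\sigma\in S\mid C\cap H_\sigma=E\}\quad\text{if }\dim E=2,\qquad S_0=\emptyset\quad\text{otherwise.}
\]
If $\dim E=2$, we fix an orientation of $E$.

\begin{theorem}\label{thmB}
Two non-abelian multiplicity free contact $G$-manifolds, of any cohomogeneity, are $G$-contactomorphic if and only if the invariants below agree. Every choice of invariants is realized.
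\begin{itemize}
\item The admissible pair $(C,\Lambda)$, where $C=\psi(SM)\cup\{0\}$ is the moment cone.
\item One integer $n_\sigma$ for each $\sigma\in S_0$.
\end{itemize}
\end{theorem}

\begin{coro}
The non-abelian contact $G$-manifolds of cohomogeneity at most two are those of Theorem~\ref{thmA} and those of Theorem~\ref{thmB} with $\dim C\le3$. They include all non-abelian contact $G$-manifolds of dimension five. When $\dim C\le 3$, the pair $(C,\Lambda)$ determines the manifold unless $C$ is a $3$-dimensional half-space and $\Delta\ne\emptyset$. In that case there is exactly one integer $n_\sigma$.
\end{coro}
\begin{proof}
Apply Lemma~\ref{two}. As $C\not\subset\fz^*$, we have $E\ne C$. So $\dim E=2$ forces $C$ to be a $3$-dimensional half-space, and then $E$ is the only possible wall.
\end{proof}

The rest of this section is devoted to Theorem~\ref{thmA}. The plan of the proof, the curves of constant stabilizer and the Dehn--Euler number are taken from \cite{Nie}. Theorem~\ref{thmB} is proved in Section~\ref{sec:mf}.

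Let $M$ be non-abelian of rank one and complexity one. Then $\Lambda=\Z\chi$ for a unique dominant weight $\chi\notin\fz^*$, and $\psi=h\chi$ for a function $h\ge0$ on $M$. Put $P=P_\chi$ and $Z=\mu^{-1}(0)$. By Theorem~\ref{cross}, the \textbf{cross-section} $R=\mu^{-1}(\R_{>0}\chi)$ is a connected $3$-manifold with an effective action of $L/K=S^1$, and
\[
M\setminus Z=G\times_LR=P\times_{S^1}R .
\]
The restriction $\eta$ of $\alpha/h$ to $R$ is a connection form, so the circle acts locally freely. The pull-back of $\alpha/h$ to $P\times R$ is $\beta+\eta$. Its differential is the sum of the symplectic form of $G/L$ and the $2$-form $d\eta$ on the orbifold $\Sigma=R/S^1$. Consequently:
\begin{equation}\label{contact}
\beta+\eta\text{ is a contact form on }P\times_{S^1}R\iff d\eta\text{ is an area form on }\Sigma .
\end{equation}
We orient $\Sigma$ by $d\eta$ and $R$ by $\eta\wedge d\eta$. A $G$-contactomorphism multiplies $\alpha$ and $\mu$ by the same positive function, so it preserves $Z$, $R$ and $\eta$. Thus $\chi$, $g$ and the $\rho_i$ are invariants.

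\subsection{Examples}

\begin{example}
For $G=\SO(3)$ we have $P=\SO(3)/\Z_j$. There is a filling only for $j=1$, where it is $T^*S^2$, and for $j=2$, where it is $T^*\R P^2$. Up to sign and to the contribution of the exceptional orbits, the integer of \cite{Nie} is $2e$ in the first case and $e$ in the second.

For an effective action of $\SU(2)$ we have $P=S^3/\Z_j$ with $j$ odd, and the only filling is $\C^2$, for $j=1$. A contact $5$-manifold with an $\SU(2)$-action that has singular orbits and is effective is therefore determined by $g$, the $\rho_i$ and the number of fixed circles.
\end{example}

\begin{example}
Let $G=\SO(m+1)$ act on the link of $z_0^j+z_1^2+\dots+z_{m+1}^2$, where $j\ge1$ and $m\geq 2$, with the contact structure of complex tangencies. In suitable linear coordinates, $R$ is the part $|u|>|v|$ of the link of $z_0^j+uv$, and the circle acts on $(z_0,u,v)$ with weights $(0,1,-1)$. So $\Sigma$ is a disc with coordinate $z_0$ and without cone points.

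Measure arguments in $\R/\Z$. Then $d\arg u$ is a flat connection form on $\overline R$. On $\partial\overline R$ the stabilizer is constant along the level curves of $u/v$. Hence the boundary form $d\theta$ of Lemma~\ref{einv} below is
\[
\tfrac12\,d\arg(u/v)=d\arg u-\tfrac j2\,d\arg z_0 ,
\]
and that lemma gives $e=j/2$. The singular set is twisted exactly when $j$ is odd.
\end{example}

\subsection{Singular orbits}

For a filling $(W,\lambda)$ of $\chi$, consider the models
\[
N_\eps=(\R\times W)\big/\,(t,w)\sim(t+1,\iota_\eps w),\qquad \text{with contact form }dt+\lambda .
\]
In the \textbf{untwisted} model, $\eps=0$ and $\iota_0$ is the identity. The \textbf{twisted} model, $\eps=1/2$, is defined only for $W=T^*S^m$, and $\iota_{1/2}$ is the cotangent lift of the antipodal map. The \textbf{core} of $N_\eps$ is the image of $\R\times W_0$.

\begin{lemma}\label{model}
The set $Z$ is the union of the singular orbits, and it has finitely many components. If $Z\ne\emptyset$, then $\chi$ has a filling, and every component of $Z$ has a neighborhood that is $G$-contactomorphic to a neighborhood of the core in some $N_\eps$.
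\end{lemma}
\begin{proof}
Write $\dim M=2m+1$, so that $m\ge2$. The orbits outside $Z$ have dimension $2m-1$. The orbits in $Z$ are isotropic and have dimension at most $m<2m-1$. So $Z$ is the union of the singular orbits.

Let $p\in Z$, $H=G_p$ and $F=G\cdot p$. Choose an invariant complex structure $J$ on $\xi=\ker\alpha$ compatible with $d\alpha$. Then $\xi_p=T_pF\oplus JT_pF\oplus V$ with a unitary $H$-module $V$. The slice representation is $\R\oplus D$, where $\R$ is the Reeb direction and $D=T_p^*F\oplus V$. We have $\dim D\ge2$ and $\dim D/H=1$, so $H$ is transitive on the unit sphere of $D$. In particular $D$ is irreducible. This leaves two cases.
\begin{itemize}
\item $F$ is a point, and $G$ is transitive on the unit sphere of $V=\C^m$. Put $W=V$.
\item $V=0$, and $G$ is transitive on the unit cotangent bundle of $F$. Then $F$ is a compact symmetric space of rank one and dimension $m$. Put $W=T^*F$.
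\end{itemize}
In both cases the singular orbits in $G\times_H(\R\oplus D)$ form the subset $G\times_H\R$. Hence $Z$ is a compact submanifold, and the component $Z_p$ through $p$ is an $F$-bundle over a circle.

The Reeb flow commutes with $G$ and preserves $Z_p$. It is transverse to the orbits in $Z_p$, since $\alpha$ vanishes on them. After multiplying $\alpha$ by a constant, we can thus identify $(Z_p,\alpha)$ with the mapping torus of a $G$-diffeomorphism $\iota$ of $F$, carrying the form $dt$. The map $\iota$ is determined by the $H$-fixed point $\iota(p)$. In the second case $H$ is transitive on each distance sphere about $p$. Such a sphere of positive radius is a single point only if $F=S^m$ and the point is the antipode. So $\iota$ is the identity or the antipodal map. This defines $\eps$ and identifies $Z_p$ with the core of $N_\eps$.

In the first case, Schur's lemma shows that $\xi|_{Z_p}$ is the tensor product of $V$ with a Hermitian line bundle over the circle, and this line bundle is trivial. In the second case, $d\alpha$ identifies $JTF$ with the cotangent bundle of the orbits. In both cases we get an equivariant isomorphism of the tangent bundles of $M$ and $N_\eps$ along $Z_p$ that matches $\alpha$ with $dt+\lambda$ and $d\alpha$ with $d\lambda$. Realize it by an equivariant tubular neighborhood. The linear interpolation between the two forms is then contact near $Z_p$, and the invariant vector field in the proof of Gray's theorem vanishes along $Z_p$. Its flow gives the required $G$-contactomorphism.

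It remains to see that $W$ is a filling of $\chi$. The moment map of $N_\eps$ is that of $W$. So on $W\setminus W_0$ we have $\psi=r\chi$, with a positive function $r$ that is homogeneous of degree one for the Liouville flow. Each level of $r$ is a single orbit, and all these orbits have the same type. Since they fill an open subset of $M$, this type is the principal one. Hence $\{r=1\}=G/K$. On this orbit $\lambda$ and $\beta$ are invariant forms with the same moment map, so they agree.
\end{proof}

Fix such a chart for each component of $Z$, and rescale $\alpha$ so that it equals $dt+\lambda$ near $Z$. Each chart gives an end of $R$ with coordinates $t\in\R$, $r>0$ and $\theta\in L/K=S^1$, in which
\begin{equation}\label{collar}
(t,r,\theta)\sim(t+1,r,\theta+\eps),\qquad \eta=d\theta+\frac{dt}r,\qquad d\eta=\frac{dt\wedge dr}{r^2}.
\end{equation}
Here we have used that for $W=T^*F$ the circle action on $P$ is the geodesic flow, normalized to have period one, and that on a sphere the antipodal map is this flow at time $1/2$.

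Put $z=re^{-2\pi it}$ if $\eps=0$, and $z=re^{-\pi it}$ if $\eps=1/2$. The end then becomes the complement of the central orbit in $D^2\times S^1$, respectively in $(D^2\times S^1)/(z,\theta)\sim(-z,\theta+1/2)$. Adding these central orbits, which we call \textbf{marked}, gives a closed oriented Seifert manifold $\widehat R$. An untwisted component contributes a free orbit, and a twisted one an orbit of type $1/2$.

\begin{defi}
The \textbf{Dehn--Euler number} of $M$ is $e=e(\widehat R)$.
\end{defi}

It satisfies the congruence in Theorem~\ref{thmA}. If $Z=\emptyset$, then $e=-\int_\Sigma d\eta<0$.

\subsection{Equivalence between the manifolds}

\begin{lemma}\label{einv}
Let $Z\ne\emptyset$.
\begin{itemize}
\item[(a)] If $W=T^*F$, then the closure $\overline R\subset M$ is a manifold with boundary, and the form $d\theta$ on $\partial\overline R$ does not depend on the charts. For every connection form $\kappa$ on $\overline R$ that restricts to $d\theta$ on the boundary, $e=-\int_\Sigma d\kappa$. In particular $s_0$, $s_1$ and $e$ are invariants of $M$.
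\item[(b)] If $W=\C^m$, then a change of one chart alters $e$ by any prescribed integer.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The coordinate $\theta$ parametrizes the unit covectors along a closed geodesic $\gamma$ of $F$, traversed once. In a compact symmetric space of rank one such a geodesic is embedded. So $\overline R$ is obtained by allowing $r=0$ in \eqref{collar}. The stabilizer in $G$ of $(t,0,\theta)$ is that of $\gamma(\theta)$, and a given stabilizer occurs at no more than two points of $F$. Hence the leaves of $\ker d\theta$ are the connected components of the subsets of $\partial\overline R$ on which the stabilizer is constant. This characterizes the connection form $d\theta$, and its holonomy $\eps$, in terms of the action.

The formula for $e$ holds if $\kappa=d\theta$ near the boundary, because $\kappa$ then extends to $\widehat R$. By Stokes' theorem it holds for all the $\kappa$ in the statement.

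(b) On $\C^m$ the function $r$ is a multiple of $|w|^2$, and the circle acts by scalars. For $j\in\Z$, the map
\[
(t,w)\mapsto\bigl(t,(1-jr)^{-1/2}e^{2\pi ijt}w\bigr)
\]
is a $G$-diffeomorphism near the core of $N_0$. It pulls $dt+\lambda$ back to $(dt+\lambda)/(1-jr)$, and it pulls $d\theta$ back to $d\theta+j\,dt$. So it changes $e$ by $\pm j$.
\end{proof}

\begin{lemma}\label{uniqueA}
If $M$ and $M'$ have the same invariants, then they are $G$-contactomorphic.
\end{lemma}
\begin{proof}
If there are fixed points, then $e\equiv e'\bmod\Z$, and by Lemma~\ref{einv}(b) we can choose charts with $e=e'$. In all cases Seifert's classification now gives an orientation-preserving equivariant diffeomorphism $\Phi:\widehat R\to\widehat R'$ that matches the marked orbits.

The orientation-preserving equivariant automorphisms of the normal bundle of a marked orbit form a connected group, namely a quotient of $S^1\times\mathrm{GL}^+(2,\R)$. By the uniqueness of equivariant tubular neighborhoods, we may therefore assume that $\Phi$ is the identity in the coordinates $(z,\theta)$ near each marked orbit. The induced $G$-diffeomorphism $P\times_{S^1}R\to P\times_{S^1}R'$ is then the identity in the charts $N_\eps$. So it extends to a $G$-diffeomorphism $M\to M'$, by which we identify the two manifolds.

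The forms $\eta$ and $\eta'$ agree near the ends of $R$, and $d\eta$ and $d\eta'$ are both positive. By \eqref{contact}, the invariant forms
\[
\alpha_s=h\cdot\bigl(\beta+(1-s)\eta+s\eta'\bigr),\qquad 0\le s\le1,
\]
are contact on $M\setminus Z$. They equal $\alpha$ near $Z$, so they extend to contact forms on $M$. We have $\alpha_0=\alpha$, and $\alpha_1$ is a positive multiple of $\alpha'$. The equivariant Gray theorem finishes the proof.
\end{proof}

\subsection{Construction of the manifolds}

Take a set of invariants as in Theorem~\ref{thmA}. If $e$ is omitted, choose any value that satisfies the congruence. Let $\widehat R$ be the closed Seifert manifold of genus $g$ and Euler number $e$ that has exceptional orbits of types $\rho_1,\dots,\rho_l$, and $s_1$ more of type $1/2$. Mark these $s_1$ orbits and $s_0$ free orbits. Let $R$ be the complement of the marked orbits, with coordinates $(t,r,\theta)$ on its ends as above.

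Choose a connection form $\kappa$ on $\widehat R$ that equals $d\theta$ near the marked orbits. Put $\eta_0=\kappa+f(r)\,dt/r$, where $f$ is a cut-off function supported in the ends and equal to $1$ for small $r$. Let $\Sigma_\delta$ be $\Sigma=R/S^1$ with the parts $r<\delta$ of the ends removed. For small $\delta$,
\[
\int_{\Sigma_\delta}d\eta_0=-e+\frac{s_0+s_1}\delta>0 .
\]
Hence there is an area form $\nu$ on $\Sigma$ that agrees with $d\eta_0$ for $r\le\delta$ and has the same integral over $\Sigma_\delta$. As $\Sigma$ is a connected oriented orbifold, $\nu-d\eta_0=d\zeta$ for a compactly supported $1$-form $\zeta$. Put $\eta=\eta_0+\zeta$.

By \eqref{contact}, $\beta+\eta$ is a contact form on the manifold $P_\chi\times_{S^1}R$. By \eqref{collar}, each end of this manifold is a punctured neighborhood of the core in $N_\eps$, with the form $(dt+\lambda)/r$. We multiply the form by a positive invariant function equal to $r$ on the ends, and glue in the cores. The result is a contact $G$-manifold with the given invariants. Together with Lemmas~\ref{model}, \ref{einv} and~\ref{uniqueA}, this proves Theorem~\ref{thmA}.\qed

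\section{Multiplicity free contact $G$-manifolds}\label{sec:mf}

For tori, convexity of the moment cone is treated in \cite{Ler} and \cite{CK}, and the classification by sheaf cohomology over the orbit space is the method of \cite{Ler}. We combine that method with Theorem~\ref{knop}. Knop's classification cannot be applied directly when $E\ne0$, since $C\setminus\{0\}$ is then not convex. Example~\ref{torusexample} shows that its uniqueness statement can really fail there.

\subsection{The moment cone}

We use the following local-to-global principle, in the form given in \cite{BK}. Let $\Omega$ be a connected Hausdorff space and $\psi$ a proper continuous map from $\Omega$ to a convex subset of $\R^n$. Suppose that $\psi$ maps an open neighborhood of each point homeomorphically onto a convex set. Then $\psi$ has convex image and connected fibers, and it is open as a map to its image.

\begin{lemma}\label{cone}
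Let $M$ be non-abelian and multiplicity free. Then $\mu$ vanishes nowhere, $(C,\Lambda)$ is admissible, and $\psi$ induces a homeomorphism $SM/G\to C\setminus\{0\}$.
\end{lemma}
\begin{proof}
Put $\Omega=SM/G$. By Theorem~\ref{knop}(a), $\Omega$ is covered by open sets $O$ that $\psi$ maps homeomorphically onto convex sets with non-empty interior in $\fa$. In particular the fibers of $\psi$ in $\Omega$ are discrete. A zero of $\mu$ would give a whole ray in the fiber over $0$, so there is none. Since $M$ is compact, it follows that $C$ is closed and that $\psi:\Omega\to\fa\setminus\{0\}$ is proper.

Let $\ell$ be the sum of the positive coroots of $G$. It is non-negative on $\ft^*_+$ and vanishes there only on $\fz^*$. So $\ell\ge0$ on $C$, and $\ell|_\fa\ne0$. The set $\Omega_+=\{\ell\circ\psi>0\}$ therefore meets each $O$ in a dense connected subset. Hence $\Omega_+$ is dense in $\Omega$ and connected. The local-to-global principle, applied to $\psi:\Omega_+\to\{\ell>0\}$, shows that $\Omega_+$ is mapped homeomorphically onto a convex set $C_+$. The cone $C$ is the closure of $C_+$, so it is convex.

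Let $x\in C\setminus\{0\}$. Its fiber in $\Omega$ is a finite set $\{q_1,\dots,q_j\}$. Choose disjoint open neighborhoods $O_i$ of the $q_i$. By properness, $\psi^{-1}(B)\subset\bigcup O_i$ for a small open ball $B$ about $x$. The set $\Omega_+\cap\psi^{-1}(B)\cong C_+\cap B$ is connected, and by density it meets every $O_i$. So $j=1$. Being injective and proper, $\psi$ is a homeomorphism onto $C\setminus\{0\}$.

The image of a convex neighborhood of an orbit is thus open in $C$. By Theorem~\ref{knop}(a,b), $C$ is locally polyhedral and $(C,\Lambda)$ is spherical at every $x\ne0$. Since $C$ is a convex cone over a compact set, it is polyhedral.
\end{proof}

From now on we normalize contact forms by $|\mu|=1$. Then $M/G$ is the \textbf{link} $Q=\{x\in C\mid |x|=1\}$. Every $G$-contactomorphism is strict and preserves $\mu$, so $(C,\Lambda)$ is an invariant. The link is contractible, because $C\setminus\{0\}$ is star-shaped about any point of $C\setminus E$. For $U\subset Q$ open, we write $M_U=\psi^{-1}(U)$ and $\widehat U=\R_{>0}U$.

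\begin{lemma}\label{strict}
Let $M$ and $M'$ have the same pair $(C,\Lambda)$, and let $U\subset Q$ be open and contractible. If the symplectizations of $M_U$ and $M'_U$ are isomorphic as Hamiltonian manifolds, then there is a strict $G$-contactomorphism $M_U\to M'_U$. The hypothesis holds whenever $\widehat U$ is convex.
\end{lemma}
\begin{proof}
An isomorphism restricts on the level $|\mu|=1$ to a $G$-diffeomorphism $\Phi:M_U\to M'_U$ that preserves $d\alpha$ and $\mu$. So $\Phi^*\alpha'-\alpha$ is closed, invariant, and zero on the orbits. On a tubular neighborhood of each orbit it has an invariant primitive. These primitives differ by locally constant functions on $U$. Since $H^1(U;\R)=0$, we get $\Phi^*\alpha'=\alpha+df$ with a global invariant function $f$.

The Reeb field is the Hamiltonian vector field of $|\mu|$. At $p$ it therefore equals $X_M(p)$, where $X\in\g$ is dual to $\mu(p)$. So the Reeb flow $\phi_t$ preserves each orbit; in particular it is complete on $M_U$ and preserves $f$. The map $\Psi(p)=\phi_{f(p)}(p)$ is then a $G$-diffeomorphism with $\Psi^*\alpha=\alpha+df$, and $\Phi\circ\Psi^{-1}$ is strict.

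If $\widehat U$ is convex, then both symplectizations are convex by Lemma~\ref{cone}, and Theorem~\ref{knop}(b) applies.
\end{proof}

\subsection{Construction of a model}

Let $(C,\Lambda)$ be admissible. Put $\cP=C\setminus\{0\}$ if $E=0$, and $\cP=C$ if $E\ne0$. In both cases $\cP$ is convex and $(\cP,\Lambda)$ is spherical at every point. Let $(N,\omega,\mu)$ be the corresponding convex manifold.

\begin{lemma}\label{exist}
There is a contact $G$-manifold $M_0$ with $SM_0\cong N\setminus\mu^{-1}(0)$. It is unique up to $G$-contactomorphism.
\end{lemma}
\begin{proof}
The form $\omega-\mu$ is closed for the Cartan differential $d_G=d-\iota_X$, so it defines a class $u\in H^2_G(N;\R)$. For $a>0$, the manifold $(N,a\omega,a\mu)$ has the same data as $N$. By Theorem~\ref{knop}(b), some $G$-diffeomorphism of $N$ therefore takes $u$ to $au$. The periods of $u$ on $H_2(N\times_GEG;\Z)$ thus form a countable subgroup of $\R$ that is invariant under multiplication by every $a>0$. It follows that $u=0$.

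Hence there is an invariant $1$-form $\lambda$ with $d\lambda=\omega$ and $\lambda(X_N)=\langle\mu,X\rangle$. Its Liouville field $v$ satisfies
\[
d\langle\mu,X\rangle(v)=\omega(v,X_N)=\langle\mu,X\rangle ,
\]
so the flow of $v$ multiplies $\mu$ by $e^t$. This flow is complete, since $\psi:N\to\cP$ is proper. The hypersurface $M_0=\{|\mu|=1\}$ is compact and transverse to $v$, and it is connected because $M_0/G=Q$. So $\lambda$ is a contact form on $M_0$, and the flow identifies $SM_0$ with $N\setminus\mu^{-1}(0)$. Uniqueness is Lemma~\ref{strict} for $U=Q$.
\end{proof}

If $E=0$, then $\widehat Q$ is convex. In this case Lemmas~\ref{cone}, \ref{strict} and~\ref{exist} already prove Theorem~\ref{thmB}.

\subsection{Equivalence between the manifolds}

Now let $E\ne0$. For $U\subset Q$ open, let $\cA(U)$ be the group of strict $G$-contactomorphisms of $(M_0)_U$. These are the automorphisms of $\psi^{-1}(\widehat U)\subset N$ that commute with the Liouville flow. So $\cA(U)$ consists of the maps $\varphi:\widehat U\to A$ of Theorem~\ref{knop}(c) that are constant along rays. In particular $\cA$ is a sheaf of abelian groups on $Q$.

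By Lemma~\ref{strict}, every $M$ with pair $(C,\Lambda)$ is isomorphic to $M_0$ locally over $Q$. The transition maps form a \v Cech cocycle with values in $\cA$. Two such manifolds are $G$-contactomorphic exactly when their cocycles are cohomologous, since a $G$-contactomorphism is strict and covers the identity of $Q$. Conversely, gluing pieces of $M_0$ by a cocycle gives a space with a proper map to $Q$, and this space is a contact $G$-manifold with pair $(C,\Lambda)$. The isomorphism classes therefore correspond bijectively to $H^1(Q;\cA)$, and the next lemma completes the proof of Theorem~\ref{thmB}. The exact sequences in its proof are homogeneous variants of those behind Knop's vanishing theorem \cite{Kno11}.

\begin{lemma}\label{coh}
$H^1(Q;\cA)\cong\Z^{S_0}$.
\end{lemma}
\begin{proof}
Let $\cE(U)$ be the group of smooth functions $f$ on $\widehat U$ that are homogeneous of degree one and for which $df\bmod\Lambda^*$ lies in $\cA(U)$. We claim that
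\begin{equation}\label{seq1}
0\to\Lambda^*\to\cE\to\cA\to0
\end{equation}
is an exact sequence of sheaves. If $df$ takes values in $\Lambda^*$, then it is locally constant, and by homogeneity $f$ is locally an element of $\Lambda^*$. A section of $\cA$ lifts locally to a closed $1$-form $\tilde\varphi$ whose coefficients are constant along rays. Then $f(x)=\langle\tilde\varphi(x),x\rangle$ is homogeneous and satisfies $df=\tilde\varphi$. This proves the claim. As $Q$ is contractible, \eqref{seq1} gives $H^1(Q;\cA)\cong H^1(Q;\cE)$.

For $\sigma\in S$ put $Q_\sigma=Q\cap H_\sigma$. By condition (ii), the derivative $df(\sigma)$ of a section $f$ of $\cE$ is a locally constant integer on $Q_\sigma$. These derivatives define the last map in
\begin{equation}\label{seq2}
0\to\cE_0\to\cE\to\bigoplus_{\sigma\in S}\Z_{Q_\sigma}\to0 ,
\end{equation}
and $\cE_0$ is its kernel. To see that the map is onto, take a linear function $f$ with prescribed integer values on the linearly independent set $S$. Then $f$ is integral on all roots. A simple reflection changes $f$ by $-f(\sigma)\sigma^\vee\in\Lambda^*$, so $f\bmod\Lambda^*$ is fixed by $\Gamma$. Thus (i) and (ii) hold, and $f\in\cE(Q)$.

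Next we show that a smooth homogeneous function $f$ is a section of $\cE_0$ if and only if its Taylor series at every point $x$ is $\Gamma_x$-invariant. Suppose $f$ is a section of $\cE_0$. The group $\Gamma_x$ is generated by the simple reflections that fix $x$, and $df_x$ vanishes on the corresponding roots. So $df_x$ is $\Gamma_x$-invariant, and by (i) so are the higher terms of the series. Conversely, invariance of the series implies (i). It also implies $df_x(\sigma)=0$ for every root with $x\in H_\sigma$, which gives (ii) and shows that $f$ lies in the kernel.

Hence $\cE_0$ is stable under multiplication by smooth $\Gamma$-invariant functions on $\fa\setminus\{0\}$ that are constant along rays. Since $Q$ lies in a closed chamber, such functions provide partitions of unity on $Q$. So $\cE_0$ is a fine sheaf, and \eqref{seq2} gives
\[
H^1(Q;\cE)\cong\bigoplus_{\sigma\in S}H^1(Q_\sigma;\Z).
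\]
Finally, $C\cap H_\sigma$ is a closed convex cone with edge $E$. Its link $Q_\sigma$ is contractible unless $C\cap H_\sigma=E$, in which case it is the unit sphere of $E$. So $H^1(Q_\sigma;\Z)$ vanishes unless $\sigma\in S_0$. For $\sigma\in S_0$, the orientation of $E$ identifies this group with $\Z$.
\end{proof}

\subsection{Relation between the numbers $n_\sigma$ and Dehn twists}

Let $\sigma\in S_0$ and $n\in\Z$. Take a linear function $f$ with $f(\sigma)=n$ that vanishes on the other simple roots. Let $\varrho$ be a cut-off function of the angle between $x$ and $E$, equal to $1$ for small angles and supported in angles below $\pi/4$. Then $\varrho$ is $\Gamma$-invariant, and $f$ is $\Gamma_x$-invariant for $x\in C\setminus E$. So $\varrho f\in\cE(Q)$, and it defines a strict $G$-contactomorphism of $M_0$.

Over the support of $\varrho$, orthogonal projection to $E$ gives a map from $M_0$ to the circle $Q_\sigma$. Cut $M_0$ along one fiber of this map and reglue it by the contactomorphism. The resulting cocycle lifts to $\cE$, where it is given by $\varrho f$ along the cut. By \eqref{seq2}, the new manifold has $n_\sigma=\pm n$, with the sign depending on the direction of gluing, and all other numbers are zero.

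\begin{example}\label{torusexample}
Let $G=T^2\times\SO(m+1)$ with $m\ge2$, and let $\chi$ be the weight with filling $T^*S^m$. Take $C=\R^2\times\R_{\ge0}\chi$ and $\Lambda=\Z^2\oplus\Z\chi$. Then $N=T^*(T^2\times S^m)$, and $M_0$ is the unit cotangent bundle of $T^2\times S^m$.

The normalized geodesic flow of $S^m$ extends over the zero section only at the times $0$ and $1/2$. Applied to constant maps $\varphi$, Theorem~\ref{knop}(c) thus shows that $S=S_0=\{2\chi\}$. On the factor $T^*S^m$, the gluing map above is a reparametrized geodesic flow. It runs for time $n/2$ near the zero section and for time $0$ far from it, so it is an $n$-fold generalized Dehn twist.

We obtain infinitely many pairwise inequivalent contact $G$-manifolds of dimension $2m+3$ and cohomogeneity two, all with the same moment cone and the same principal stabilizer. They should be compared with the $T^2$-invariant contact structures that Bourgeois \cite{Bou} constructs from open books.
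\end{example}

\begin{remark}
Theorem~\ref{thmB} holds whatever the size of $S_0$. In cohomogeneity two this set has at most one element. We have not decided whether it can have more in higher cohomogeneity.
\end{remark}

\end{document}
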